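\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathrm R}
\newcommand{\K}{\mathrm K}
\newcommand{\W}{\mathrm W}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\interrank}{interrank}

\title{A short proof of Zibrowius's extension\\ of Steinberg's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{}
\begin{abstract}
Zibrowius has bounded the degrees in which $\Tor^{\R G}_*(\R H_1,\R H_2)$ can be non-zero, for subgroups $H_1$ and $H_2$ of a compact Lie group $G$ that satisfy a biquotient condition. We prove his theorem, in its most general form, by an elementary induction on the rank: an explicit element of $\R G$ acts on the Tor groups in question both injectively and as zero. The argument also shows that the biquotient condition can be dropped. As a consequence, his computation of the K-theory of biquotients extends to actions that are not free.
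\end{abstract}

Let $H_1$ and $H_2$ be closed connected subgroups of a compact connected Lie group $G$. Restriction makes the complex representation rings $\R H_1$ and $\R H_2$ into modules over $\R G$. This note gives a short proof of the following result, and of its general form, Theorem~\ref{thm:main} below.

\begin{thm}[Zibrowius {\cite[Theorem~1]{Zib}}]\label{thm:basic}
Assume that $\pi_1G$ has no torsion and that $H_1\cap gH_2g^{-1}=\{1\}$ for all $g\in G$. Then $\Tor_i^{\R G}(\R H_1,\R H_2)=0$ whenever $i>\rank G-\rank H_1-\rank H_2$.
\end{thm}

There are two older results in the background. The first, due to Pittie \cite{Pit} and Steinberg \cite{Ste}, says that for such $G$ the module $\R H$ is free when $H$ is connected of maximal rank. Gonz\'alez-\'Alvaro and Zibrowius deduced that for connected $H$ of any rank, $\R H$ has projective dimension at most $\rank G-\rank H$ \cite[Corollary~3.10]{GZ}. Theorem~\ref{thm:basic} says that pairing with a second subgroup in suitable position lowers this bound by the rank of that subgroup. The second result is Singhof's \cite[Proposition~(6.4)]{Sin}, which gives the vanishing range of Theorem~\ref{thm:basic} for the rational cohomology of classifying spaces in place of representation rings.

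To state the general form, we use the terminology of \cite{Zib}. A compact connected Lie group $G$ is \textbf{good} if $\R G$ is the tensor product of a polynomial ring and a Laurent ring over $\ZZ$. This holds in particular if $\pi_1G$ has no torsion \cite{Ste}. The \textbf{intersection rank} of the two subgroups is
\[
  \interrank(H_1,H_2):=\max_{g\in G}\,\rank(H_1\cap gH_2g^{-1}),
\]
where the rank of a possibly disconnected group is that of its identity component.

\begin{thm}\label{thm:main}
For any two closed connected subgroups $H_1$ and $H_2$ of a good Lie group $G$,
\[
  \Tor_i^{\R G}(\R H_1,\R H_2)=0
  \quad\text{for}\quad
  i>\rank G-\rank H_1-\rank H_2+\interrank(H_1,H_2).
\]
\end{thm}

The main theorem of Zibrowius \cite[Theorem~3]{Zib} is this statement under the additional \textbf{lax biquotient condition} that every $H_1\cap gH_2g^{-1}$ is central in $G$. For arbitrary pairs, he obtains the vanishing after localizing at the primes that support the representation ring of the centre \cite[\S\,3]{Zib}. Removing the condition has the following consequence in equivariant K-theory.

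\begin{cor}\label{cor:K}
Assume that $\pi_1G$ has no torsion and that
\[
  \rank H_1+\rank H_2-\interrank(H_1,H_2)\geq\rank G-1.
\]
Then $\K^0_{H_1}(G/H_2)\cong\R H_1\otimes_{\R G}\R H_2$ and $\K^1_{H_1}(G/H_2)\cong\Tor_1^{\R G}(\R H_1,\R H_2)$. The latter group is zero if the inequality is strict.
\end{cor}

When $H_1$ acts freely on $G/H_2$, these are the K-groups of the biquotient $H_1\backslash G/H_2$, and we recover \cite[Corollary~2]{Zib}.

\medskip
Here is how the two proofs compare. Both replace $H_1$ and $H_2$ by maximal tori $T_1$ and $T_2$. The proof in \cite{Zib}, the only earlier one known to us, then enlarges $T_1$, passes to the diagonal in $G\times G$, and shows that a localized Koszul complex is acyclic. It relies on a computation of Krull dimensions, on the theory of Cohen--Macaulay rings, and on Segal's description of the prime ideals of $\R G$.

We shrink $T_1$ instead, allowing it to become disconnected, and need none of these tools. Choose a generic character $\lambda$ of a maximal torus of $G$ among those that are trivial on $T_2$, and multiply over the Weyl group:
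\[
  e=\prod_{w\in\W}(1-w\lambda)\in\R G.
\]
This element vanishes on $T_2$, so it annihilates the Tor groups. Each of its factors cuts out a subgroup of $T_1$ of smaller rank, and by induction each factor acts injectively on the Tor groups in the stated range. So these groups are zero.

\paragraph{Credits}
The reduction to tori (Lemma~\ref{lem:reduction}) comes from \cite{GZ} and \cite[\S\,2.4]{Zib}, and Lemma~\ref{lem:start} is the case of a torus in \cite[Corollary~3.10]{GZ}. Both are reproved here. Showing that an element acts both injectively and as zero is the classical way to prove the depth sensitivity of Koszul homology \cite[Theorem~16.8]{Mat}; compare also the acyclicity lemma of \cite{PS}. Products like $e$ are K-theoretic Euler classes, familiar from the localization theorem \cite[\S\,4]{SegK}. A generic choice relative to the finitely many Weyl conjugates of $T_2$ is also made in \cite[\S\,2.3]{Zib}, for the purpose of enlarging $T_1$. Our contribution is the induction in Proposition~\ref{prop:tori}, driven by the element of Lemma~\ref{lem:euler}.

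{\small
\renewcommand{\contentsname}{Overview}
\tableofcontents}

\section{Representation rings}

This section recalls three classical facts about connected groups and proves two small lemmas. All subgroups are closed, and $S_0$ denotes the identity component of $S$.

\subsection{Abelian groups}

For a compact abelian Lie group $S$, the ring $\R S$ is the integral group ring of the character group $\widehat S$, which we write multiplicatively.

\begin{lem}\label{lem:sequence}
Let $\chi$ be a character of $S$ that is non-trivial on $S_0$. Then $\ker\chi$ has rank $\rank S-1$, and the sequence
\[
  0\longrightarrow\R S\xrightarrow{\;1-\chi\;}\R S\longrightarrow\R(\ker\chi)\longrightarrow0
\]
is exact.
\end{lem}
\begin{proof}
As $\chi$ maps $S_0$ onto the circle, its kernel has codimension one, and $\chi$ has infinite order in $\widehat S$. By Pontryagin duality the character group of $\ker\chi$ is $\widehat S/\langle\chi\rangle$, so $\R(\ker\chi)=\R S/(1-\chi)$. Coset representatives for $\langle\chi\rangle$ form a basis of $\R S$ over the integral domain $\ZZ[\chi^{\pm1}]$, so multiplication by $1-\chi$ is injective.
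\end{proof}

If $S$ is a subgroup of $G$, this is a sequence of $\R G$-modules.

\subsection{Connected groups}

\begin{thm}\label{thm:classical}
Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $\W$.
\begin{itemize}
\item[(a)] Restriction identifies $\R G$ with the ring of invariants $(\R T)^{\W}$.
\item[(b)] The inclusion $\R G\to\R T$ has an $\R G$-linear left inverse.
\item[(c)] If $G$ is good, then $\R T$ is a free $\R G$-module.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem~6.20]{Ada}. Part (b) is holomorphic induction; see \cite[Proposition~4.9 and the remark following it]{Ati} or \cite[\S\,4]{SegR}. Part (c) is the theorem of Pittie and Steinberg \cite[Theorem~1.2]{Ste}. All three are also inputs to \cite{Zib}. We use (c) only to start the induction, and Remark~\ref{rem:diagonal} shows that it can be avoided.

From now on, $G$ is compact and connected, with a fixed maximal torus $T$ and Weyl group $\W$. The latter acts on characters by $(w\lambda)(t)=\lambda(w^{-1}(t))$.

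\subsection{Good groups}

\begin{lem}\label{lem:start}
Let $G$ be good and let $T_2\subseteq T$ be a subtorus. Then $\Tor_i^{\R G}(M,\R T_2)=0$ for every $\R G$-module $M$ and every $i>\rank G-\rank T_2$.
\end{lem}
\begin{proof}
We use descending induction on $\rank T_2$. The case $T_2=T$ is Theorem~\ref{thm:classical}(c). A proper subtorus $T_2$ is a direct factor of $T$, so it lies in a subtorus $T_2'\cong T_2\times S^1$. Lemma~\ref{lem:sequence}, applied to the projection $T_2'\to S^1$, gives an exact sequence
\[
  \Tor_i^{\R G}(M,\R T_2')\longrightarrow\Tor_i^{\R G}(M,\R T_2)\longrightarrow\Tor_{i-1}^{\R G}(M,\R T_2').
\]
Both outer terms vanish by induction.
\end{proof}

\section{Pairs of subgroups}

We construct the element $e$, and then explain why subgroups of $T$ are all that we need to consider.

\subsection{An Euler class that separates two subgroups}

\begin{lem}\label{lem:euler}
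Let $S$ and $T_2$ be subgroups of $T$ such that $S_0\not\subseteq w(T_2)$ for all $w\in\W$. Then there is an element $e\in\R G$ with
\[
  e|_{T_2}=0\qquad\text{and}\qquad e|_S=\prod_{w\in\W}(1-\chi_w),
\]
where each $\chi_w$ is a character of $S$ that is non-trivial on $S_0$.
\end{lem}
\begin{proof}
Let $L$ be the lattice of characters of $T$ that are trivial on $T_2$. For each $w\in\W$, the characters $w\lambda$ with $\lambda\in L$ have common kernel $w(T_2)$. Hence the homomorphism
\[
  L\longrightarrow\widehat{S_0},\qquad\lambda\longmapsto(w\lambda)|_{S_0}
\]
is non-trivial. Its target is torsion-free, so its kernel has smaller rank than $L$. A lattice is not a finite union of subgroups of smaller rank, because a rational vector space is not a finite union of proper subspaces. So some $\lambda\in L$ lies in none of these kernels.

Put $e:=\prod_{w\in\W}(1-w\lambda)$ and $\chi_w:=(w\lambda)|_S$. The element $e$ is $\W$-invariant, so it lies in $\R G$ by Theorem~\ref{thm:classical}(a). Its factor $1-\lambda$ restricts to zero on $T_2$.
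\end{proof}

\subsection{Passing to maximal tori}

\begin{lem}\label{lem:reduction}
Let $H_1$ and $H_2$ be connected subgroups of $G$, with maximal tori $T_1$ and $T_2$. Then $\Tor_i^{\R G}(\R H_1,\R H_2)$ is a direct summand of $\Tor_i^{\R G}(\R T_1,\R T_2)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:classical}(b) for $H_j$, the module $\R H_j$ is a direct summand of $\R T_j$ over $\R H_j$, hence over $\R G$. Now use that Tor is additive in each variable.
\end{proof}

\section{The proof}

Fix a subtorus $T_2\subseteq T$. For a subgroup $S\subseteq T$, connected or not, put
\[
  d(S):=\max_{w\in\W}\,\rank(S\cap w(T_2)),\qquad
  n(S):=\rank G-\rank S-\rank T_2+d(S).
\]

\begin{prop}[subgroups of the maximal torus]\label{prop:tori}
If $G$ is good, then for every subgroup $S\subseteq T$ we have $\Tor_i^{\R G}(\R S,\R T_2)=0$ for all $i>n(S)$.
\end{prop}
\begin{proof}
We use induction on $\rank S$. If $d(S)=\rank S$, as is the case when $\rank S=0$, then $n(S)=\rank G-\rank T_2$ and Lemma~\ref{lem:start} applies.

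Otherwise $S_0$ lies in no $w(T_2)$, and we take $e$ and $\chi_w$ from Lemma~\ref{lem:euler}. Fix $i>n(S)$. For each $w$, the subgroup $S_w:=\ker\chi_w\subseteq S$ has rank $\rank S-1$ and satisfies $d(S_w)\leq d(S)$. Thus $n(S_w)\leq n(S)+1<i+1$. By induction, the first term vanishes in the exact sequence
\[
  \Tor_{i+1}^{\R G}(\R S_w,\R T_2)\longrightarrow
  \Tor_i^{\R G}(\R S,\R T_2)\xrightarrow{\;1-\chi_w\;}
  \Tor_i^{\R G}(\R S,\R T_2)
\]
provided by Lemma~\ref{lem:sequence}. So each $1-\chi_w$ acts injectively on $\Tor_i^{\R G}(\R S,\R T_2)$ through the first variable, and hence so does their product $e|_S$.

But $e$ lies in the commutative ground ring $\R G$, so its actions on Tor through the first and through the second variable agree. The second action is zero because $e|_{T_2}=0$. Therefore $\Tor_i^{\R G}(\R S,\R T_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
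Inner automorphisms act trivially on $\R G$. So replacing $H_1$ or $H_2$ by a conjugate changes neither the Tor groups nor the bound, and we may assume that $T$ contains maximal tori $T_1$ of $H_1$ and $T_2$ of $H_2$. If $g\in G$ represents $w\in\W$, then $T_1\cap w(T_2)\subseteq H_1\cap gH_2g^{-1}$. Hence $d(T_1)\leq\interrank(H_1,H_2)$, and $n(T_1)$ is at most the bound in the theorem. Now apply Proposition~\ref{prop:tori} to $S=T_1$, and then Lemma~\ref{lem:reduction}.
\end{proof}

Theorem~\ref{thm:basic} follows, since its hypotheses make $G$ good and the intersection rank zero. This completes the proof. The next remark is not needed for it.

\begin{rem}[Doing without freeness]\label{rem:diagonal}
If one borrows the reduction to the diagonal from \cite[\S\,2.1]{Zib}, the same induction works without Theorem~\ref{thm:classical}(c). Write $A:=\R G$, let $I$ be the kernel of the multiplication $A\otimes_\ZZ A\to A$, and put $r:=\rank G$. As $G$ is good, $A$ has polynomial and Laurent generators $f_j$. There are $r$ of them, because $\R T$ is integral over $A$. The elements $f_j\otimes1-1\otimes f_j$ form a regular sequence generating $I$. So for each subgroup $S\subseteq T_1\times T_2$, the $\R S$-module
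\[
  E_i(S):=\Tor_i^{A\otimes A}(\R S,A)
\]
is zero for $i>r$. It is annihilated by $I$ for all $i$. Tensoring $A$-free resolutions of $\R T_1$ and $\R T_2$ over $\ZZ$ gives an $(A\otimes A)$-free resolution of $\R(T_1\times T_2)$, whence $E_i(T_1\times T_2)\cong\Tor_i^A(\R T_1,\R T_2)$. It therefore suffices to show that $E_i(S)=0$ for $i>r-\rank S+d(T_1)$.

This is clear if $\rank S\leq d(T_1)$. Otherwise $S_0$ lies in none of the subgroups $\{(t_1,t_2)\mid t_2=w(t_1)\}$ of $T_1\times T_2$, as these have rank at most $d(T_1)$. As in Lemma~\ref{lem:euler}, we can then choose $\lambda\in\widehat T$ such that all the characters $\chi_w:=\lambda^{-1}\otimes w\lambda$ are non-trivial on $S_0$. By induction on $\rank S$ and Lemma~\ref{lem:sequence}, each $1-\chi_w$ acts injectively on $E_i(S)$. On the other hand, the polynomial $\prod_w(X-w\lambda)=\sum_ka_kX^k$ has coefficients in $A$ and has $\lambda$ as a root. So
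\[
  (\lambda\otimes1)^{|\W|}\prod_{w}(1-\chi_w)
  =\sum_k\lambda^k\otimes a_k
  =\sum_k(\lambda^k\otimes1)(1\otimes a_k-a_k\otimes1)
\]
lies in $I\cdot\R(T\times T)$ and acts as zero. Since $\lambda\otimes1$ is a unit, $E_i(S)=0$.
\end{rem}

\section{K-theory of two-sided actions}

We deduce Corollary~\ref{cor:K} as in \cite[\S\,4]{Zib}, from the K\"unneth spectral sequence of Hodgkin and McLeod.

\begin{thm}[{\cite{Hod}, \cite[Theorem~4.1]{McL}}]
Let $G$ be a compact connected Lie group such that $\pi_1G$ has no torsion, and let $X$ and $Y$ be compact $G$-manifolds. There is a spectral sequence with $E_2$-term $\Tor_p^{\R G}(\K_G^*(X),\K_G^*(Y))$, $p\geq0$, that converges strongly to $\K_G^*(X\times Y)$. Its differential $d_k$ lowers $p$ by $k$, and a class in $\Tor_p$ of internal degree $q$ contributes to degree $q-p$ modulo~$2$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:K}]
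Take $X=G/H_1$ and $Y=G/H_2$. Their equivariant K-rings are $\R H_1$ and $\R H_2$, concentrated in degree zero, and $\K_G^*(X\times Y)\cong\K_{H_1}^*(G/H_2)$. By Theorem~\ref{thm:main}, only the columns $p=0$ and $p=1$ can be non-zero, and only the first of them if the inequality is strict. So all differentials vanish. The two columns contribute to degrees of different parity, so there is no extension problem.
\end{proof}

\end{document}
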